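# Electrons in a strong magnetic field on a disk: the levels below the bulk gap

Claude

*Autonomous unpublished manuscript*

## Abstract

The short-range model of the fractional quantum Hall effect is studied for large electron number $N$ on a disk with finitely many orbitals, $k$ fewer than Laughlin's state needs. First, for every fixed $k$ and every block of fixed angular momentum relative to Laughlin's, we determine the whole spectrum below the bulk gap. It consists of one energy scale $\varepsilon_N$, of exact order $1/N$, times the eigenvalues of an explicit finite matrix. Second, we test the quasiparticle picture against this result. The gaps above the stable state and above the quasihole states close. Removing $k$ flux quanta costs at most $Ck^3/N$, and this law is sharp in Laughlin's block for $k\le cN^{1/3}$. Throughout that range the ground state is an edge state, while the quasielectron levels stay above a positive constant. The proofs use two known theorems and no numerical data.

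PACS number: 73.43.Cd

## 1 Introduction

Laughlin's wave function [1] is an exact zero-energy state of the short-range model (SRM), in which only pairs of relative angular momentum one repel, with strength $V_1$ [2,3]. The hierarchical theory [2] asks for more. A gap should protect this state, and a change of flux should produce an isolated band of quasiparticle levels.

Kasner and Apel [4] examined these propositions on a disk by diagonalizing up to nine electrons in the orbitals $0\le m\le m_{\max}$. They identified the stable state and the quasiholes, and extrapolated a quasielectron energy of about $0.42\,V_1$. They also found branches of much lower levels, which they attributed to the edge and did not analyze. With one flux quantum removed, the lowest level belonged to these branches and was not a quasielectron.

On the sphere, the gap has now been proved [5,6], and its bound has been improved [7]. These results do not extend to a disk with an orbital cutoff. For a truncated interaction on a cylinder, edge states below the bulk gap are known to occur [8].

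The edge of a free droplet is described by Wen's chiral boson [9]. This theory predicts the occupations of the outer orbitals [9,10] and the scalar products of edge states [11]. The work closest to ours is that of Fern and Simon [12]; see also [13]. They consider a potential that is weak compared with the gap and so steep that only the outermost occupied orbital counts. They work to first order within the zero-energy states, take the scalar products from conformal field theory, and fit the overall prefactor. An orbital cutoff, in contrast, is an infinitely strong wall. It forces the state out of the zero-energy space, and first-order perturbation theory does not apply.

In this work we treat the cutoff without perturbation theory. Let $m_{\max}=3(N-1)-k$, and let the angular momentum exceed Laughlin's by $l$. We prove that the levels below the bulk gap are

$$E_i=\varepsilon_N\,[\mu_i(k,l)+o(1)],\qquad c/N\le\varepsilon_N\le C/N,$$

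with explicit numbers $\mu_i$. For example, $\mu_1(k,0)=k(k+1)(k+2)/6$ for $k\ge0$. The main step is to show that all scattering at the wall changes only one overall constant.

Section 2 defines the model and states the two results that we use. Section 3 provides the basic estimates. Section 4 determines how much of the stable state lies beyond the wall. Section 5 contains the main theorem. Sections 6 and 7 draw the consequences for quasiholes and quasielectrons, and Section 8 summarizes.

## 2 Model

The orbitals are $\varphi_m=z^m/\sqrt{m!}$, with measure $\pi^{-1}e^{-|z|^2}d^2z$. In units of $V_1$, the Hamiltonian on the infinite plane is

$$H=\sum_{i<j}P^{(1)}_{ij},$$

where $P^{(1)}_{ij}$ projects on relative angular momentum one. Put

$$D=3(N-1),\quad R=\sqrt{3N},\quad M_N=\tfrac32N(N-1),\quad h=m_{\max}=D-k .$$

Thus $k>0$ counts removed flux quanta and $k<0$ added ones. Let $N_{\rm out}=\sum_{m>h}c_m^\dagger c_m$, and let $\Pi$ project on $N_{\rm out}=0$. The disk model of [4] is $\Pi H\Pi$ on the range of $\Pi$. Its eigenvalues in the *block $l$*, of total angular momentum $M=M_N+l$, are denoted $E_1(N,k,l)\le E_2(N,k,l)\le\dots$

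The zero modes of $H$ are the symmetric polynomials times $\Delta_N^3=\prod_{i<j}(z_i-z_j)^3$ [2,3]. Let $P$ project on them. There are none for $l<0$. For $0\le l\le N$ there are $p(l)$, the number of partitions of $l$. We write $\Psi=\Psi_N$ for the normalized Laughlin state and $p_n=\sum_i z_i^n$. Brackets $\langle\cdot\rangle$ without a state refer to $\Psi$. The constants $c,C>0$ do not depend on $N$, which is taken large.

We use the following two theorems.

**(I) The bulk gap.** By [5], the SRM on a sphere of sufficiently large flux satisfies $H^2\ge\gamma H$ on the whole Fock space, with $\gamma=1/25$. Label the orbitals from a pole, fix $N$ and $M$, and let the flux tend to infinity. The resulting finite matrix converges to the planar one. Hence, for every electron number,

$$H\ge\gamma(1-P).\tag{1}$$

**(II) Plasma fluctuations** ([14], Theorem 1, with $\beta=6$ and $V=|x|^2$). Let $\xi$ be real, smooth and compactly supported. Under $|\Psi|^2$, the variable

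$$\sum_i\xi(z_i/R)-\frac N\pi\int_{|x|<1}\xi$$

tends to a Gaussian with mean $-\frac1{24\pi}\int_{|x|<1}\nabla^2\xi$ and variance $\frac1{12\pi}\int|\nabla\tilde\xi|^2$. Here $\tilde\xi$ equals $\xi$ in the unit disk and is its bounded harmonic extension outside. The proof in [14] gives convergence of the Laplace transforms, so all moments converge.

## 3 Analytical treatment

Let $f_w^0=e^{\bar wz-|w|^2/2}$ and $f_w^1=(z-w)f^0_w$ be the magnetic translates of $\varphi_0$ and $\varphi_1$. With $dw=2d^2w/\pi$ one has $\int|f^s_w\rangle\langle f^s_w|\,dw=2$ for $s=0,1$. Direct calculation and Stirling's formula give

$$|\langle f^s_w,f^{s'}_{w'}\rangle|\le Ce^{-|w-w'|^2/4},\qquad |\langle\varphi_m,f^s_w\rangle|^2\le \frac{C}{\sqrt{1+m}}\,e^{-(|w|-\sqrt m)^2/2}.\tag{2}$$

Let $c(f)$ annihilate the orbital $f$. The operator $A_w=c(f_w^1)c(f_w^0)$ removes a pair of relative angular momentum one whose centre of mass is in a coherent state at $w$. Let $A'_w$ do the same with the centre of mass in the first excited oscillator state about $w$. Then

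$$H=\int A_w^\dagger A_w\,dw=\int A_w'^\dagger A'_w\,dw .$$

We write $\|A\chi\|^2=\int\|A_w\chi\|^2dw=\langle\chi,H\chi\rangle$.

Let $\hat t$ be the second quantization of a one-particle operator $t$. From $[c(f),\hat t\,]=c(t^\dagger f)$ we get

$$\|[A_w,\hat t\,]\chi\|\le\sum_s\|c(t^\dagger f^s_w)\chi\|,\qquad \|[A,\hat t\,]\chi\|^2\le8\langle\chi,\widehat{t^\dagger t}\,\chi\rangle.\tag{3}$$

Split $A=A^{\rm in}+A^{\rm out}$, where $A^{\rm in}$ involves only orbitals $m\le h$. The same estimate, and the identity $A\Pi=\Pi A^{\rm in}$, give

$$\|A^{\rm out}\chi\|^2\le8\langle\chi,N_{\rm out}\chi\rangle,\qquad\|A\Pi\chi\|\le\|A^{\rm in}\chi\|.\tag{4}$$

For a smooth function $F$, let $\hat F$ be $\sum_iF(z_i)$ projected to the lowest Landau level. Put $F_*(w)=\sup_z|{\rm Hess}\,F(z)|\,e^{-|z-w|^2/8}$.

**Lemma 1.** *One has*

$$[A_w,\hat F]=2F(w)A_w+\sqrt2\,\bar\partial F(w)A'_w+K_w,\qquad\|K_w\chi\|\le CF_*(w)\max_s\|c(f^s_w)\chi\|.$$

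*Proof.* Expand $F$ to first order about $w$. The affine part acts only on the centre of mass of the pair and gives the first two terms. The remainder $G$ satisfies $|G(z)|\le CF_*(w)|z-w|^2e^{|z-w|^2/8}$, so $\|\bar Gf^s_w\|\le CF_*(w)$. Anticommuting $c(f_w^s)$ to the right gives the bound on $K_w$. ∎

For a zero mode $\Phi$, Lemma 1 and (1) yield

$$A_w\hat F\Phi=K_w\Phi,\qquad\|(1-P)\hat F\Phi\|^2\le C\|\Phi\|^2\int F_*^2\,dw.\tag{5}$$

An expansion to zeroth order similarly gives, in operator norm,

$$[\hat F,c(f^s_w)]=-F(w)c(f^s_w)+O(\|\nabla F\|_\infty),\tag{6}$$

and the same formula with the opposite sign for $c^\dagger(f_w^s)$.

Fix a smooth even function $g$ with $g(x)=0$ for $|x|\le\gamma/2$ and $g(x)=1/|x|$ for $|x|\ge\gamma$. Write $g(x)=\int\tilde g(t)e^{-itx}dt$. All derivatives of $g$ are square integrable, so $(1+|t|)^n\tilde g$ is integrable for every $n$.

The next lemma follows the usual route from a gap to clustering [15], but uses the local energy to measure distance.

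**Lemma 2.** *Let $d(w)\ge0$ have Lipschitz constant one. For each $n\ge0$,*

$$|\langle\chi,(1-P)\chi'\rangle|^2\le C_n\int(1+d)^{-n}\|A_w\chi\|^2dw\,\int(1+d)^n\|A_w\chi'\|^2dw .$$

*Proof.* By monotone convergence we may take $d$ bounded. For a weight $\omega$, put $H_\omega=\int\omega A_w^\dagger A_w\,dw$. Since the $A_w$ commute with each other,

$$[H,H_\omega]=\iint(\omega(w')-\omega(w))\,A_w^\dagger[A_w,A^\dagger_{w'}]A_{w'}\,dw\,dw'.$$

Suppose that $\log\omega$ has Lipschitz constant $\epsilon\le1$. Then $|\omega(w')-\omega(w)|\le C\epsilon\,e^{|w-w'|}\sqrt{\omega(w)\omega(w')}$. By (2), the expectation of $H_\omega$ therefore grows at most like $e^{C\epsilon|t|}$ under $e^{-itH}$.

For a given $t$, choose $\omega=[(n+1)(1+|t|)+d]^n$, so that $\epsilon|t|\le1$. This gives

$$\int(1+d)^n\|A_we^{-itH}\chi'\|^2dw\le C_n(1+|t|)^n\int(1+d)^n\|A_w\chi'\|^2dw.$$

By (1), $1-P=Hg(H)$. Hence

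$$\langle\chi,(1-P)\chi'\rangle=\int dt\,\tilde g(t)\int dw\,\langle A_w\chi,A_we^{-itH}\chi'\rangle,$$

and Schwarz's inequality finishes the proof. ∎

## 4 The stable state

Let $n_m=\langle c_m^\dagger c_m\rangle$, which vanishes for $m>D$. Put

$$a_N=n_D,\qquad W_k=\langle N_{\rm out}\rangle,\qquad\Gamma_k=\tfrac16k(k+1)(k+2).$$

The following behaviour is the one predicted by the edge theory [9,10]. We need it with controlled errors, and so we give a proof.

**Proposition 3.** *One has $c/N\le a_N\le C/N$ and, uniformly for $1\le k\le R$,*

$$W_k=a_N\Gamma_k\,[1+O(\sqrt{k/R})].\tag{7}$$

*Moreover, $W_k\le Ck^3/N$ for all $k\ge1$.*

*Proof.* **Step 1: the density in the interior.** Let $O_y=c^\dagger(f^0_y)c(f^0_y)$ and $\rho(y)=\langle O_y\rangle$, so that $\langle\hat F\rangle=\pi^{-1}\int F\rho\,d^2y$. By (2), $\rho(y)\le Ce^{-c|y|^2}$ for $|y|\ge2R$.

Choose a smooth radial function $\theta$ that equals 1 for $|x|\le1/2$ and 0 for $|x|\ge3/4$. Let $F=z\,\theta(z/R)$. Translation invariance of $\Delta_N^3$ gives $p_1^\dagger\Psi=0$, and hence $\|p_1\Psi\|^2=N$. Counting angular momentum, we find

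$$P\hat F^\dagger\Psi=0,\qquad P\hat F\Psi=\alpha\,p_1\Psi,\qquad\alpha=\langle\widehat{\partial F}\rangle/N .$$

Since $\int\partial F=0$, (II) gives $\alpha=O(1/N)$.

Let $|y|\le R/4$. The Hessian of $F$ is supported at distance at least $R/4$ from $y$, while $\|A_wO_y\Psi\|\le Ce^{-c|w-y|^2}$. Lemma 2 with $d=|w-y|$, together with (5), gives

$$\langle[\hat F^\dagger,O_y]\rangle=\bar\alpha\,\langle[p_1^\dagger,O_y]\rangle+O(N^{-\infty}).$$

Because $F=z$ near $y$, the left side equals $\langle[p_1^\dagger,O_y]\rangle+O(N^{-\infty})$. Now $[p_1^\dagger,O_y]=-\partial_yO_y$, so $\nabla\rho(y)=O(N^{-\infty})$. Applying (II) to a test function supported in this region fixes the constant:

$$\rho(y)=\tfrac13+O(1/N)\qquad(|y|\le R/4).\tag{8}$$

**Step 2: the last orbital.** Let $F_\pm$ be fixed smooth real radial functions equal to $\log(|z|^2\pm\frac32)$ for $|z|\ge2$. Expanding the integral against $|\varphi_m|^2$ shows that $3F_+$ and $3F_-$ have the diagonal elements

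$$\log[(m+1)(m+2)(m+3)]\quad\text{and}\quad\log[m(m-1)(m-2)],$$

respectively, up to $O(m^{-2})$ for $m\geq3$. These errors are summable, so they give bounded operators on Fock space.

Split $F_\pm-\log R^2$ by a smooth cutoff supported in $|z|\le R/4$. The inner part has $L^1$ norm $O(N)$, and (8) applies to it. The outer part is a fixed smooth function of $z/R$ up to $O(1/N)$, and (II) and the tail bound apply to it. Thus

$$\langle\hat F_\pm\rangle=N\log(3N)-N\pm\tfrac12\log N+O(1).\tag{9}$$

The operators $\hat F_\pm$ preserve the block $l=0$, whose only zero mode is $\Psi$. By (5), their variances in $\Psi$ are $O(1)$.

Let $U=\prod_{i=1}^{N-1}z_i^3$ and $\Lambda=\|U\Psi_{N-1}\|^2$. As a polynomial in one variable, $\Delta_N^3$ has leading coefficient $\pm\Delta_{N-1}^3$ and constant coefficient $\pm U\Delta_{N-1}^3$. Hence

$$a_N=n_0\,D!/\Lambda .$$

In the Slater basis, $U^\dagger U=\prod_i(m_i+1)(m_i+2)(m_i+3)$. Jensen's inequality and (9) for $N-1$ electrons give

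$$\log\Lambda\ge D\log D-D+\tfrac32\log N-C .$$

For the opposite bound, note that $1/\Lambda$ is the expectation of $\prod_i[m_i(m_i-1)(m_i-2)]^{-1}$ in the state $U\Psi_{N-1}/\sqrt\Lambda=\pm c_0\Psi/\sqrt{n_0}$. Jensen's inequality now gives

$$\log\Lambda\le3\langle c_0^\dagger\hat F_-c_0\rangle/n_0+C .$$

By (8), $n_0=\rho(0)\to1/3$. By the variance bound, the right side is therefore $3\langle\hat F_-\rangle+O(1)$, which equals $D\log D-D+\frac32\log N+O(1)$. Stirling's formula gives $c/N\le a_N\le C/N$.

**Step 3: the last $k$ orbitals.** As a function of one coordinate $z$ with $|z|$ large, $\Psi$ satisfies

$$z\partial_z\Psi=\Big(D+3\sum_{n\ge1}p_nz^{-n}\Big)\Psi,$$

where $p_n$ refers to the other electrons. With $\beta_{mn}=\sqrt{m!/(m+n)!}$, this reads

$$(D-m)\,c_m\Psi=-3\sum_n\beta_{mn}\,p_nc_{m+n}\Psi .$$

Take the scalar product with $c_m\Psi$ and use $[p_n,c_m^\dagger]=\beta_{mn}^{-1}c^\dagger_{m+n}$. Then sum over $D-k<m\le D$. With $U_k=W_1+\dots+W_k$, the result is

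$$(k-1)U_k-(k+3)U_{k-1}=-3\sum_{n<k}\langle p_n^\dagger\Psi,\hat t_n\Psi\rangle,\qquad \hat t_n=\sum_{D-k<m\le D-n}\beta_{mn}c_m^\dagger c_{m+n}.\tag{10}$$

Let $k\le R$, so that $\beta_{mn}\le CR^{-n}$ here. For $F=\bar z^n$ one has $F_*(w)\le Cn^2R^{n-2}e^{(|w|-R)_+}$. Outside the droplet, $\|c(f_w^s)\Psi\|$ decays like a Gaussian by (2). Lemma 1 therefore gives $\|A_wp_n^\dagger\Psi\|\le Cn^2R^{n-2}$.

Take $d=\big||w|-R\big|$. Then $\int(1+d)^{-4}dw\le CR$, and (2) and (3) give

$$\int(1+d)^4\|A_w\hat t_n\Psi\|^2dw\le CR^{-2n}W_k .$$

Since $Pp_n^\dagger\Psi=0$, Lemma 2 bounds the right side of (10) by $Ck^3R^{-3/2}W_k^{1/2}$.

Put $v_k=U_k/\binom{k+3}4$ and $y_k=W_k/\Gamma_k$, so that $v_1=y_1=a_N$. The left side of (10) is $(k-1)\binom{k+3}4(v_k-v_{k-1})$. Also, $y_k=v_k+\frac{k-1}4(v_k-v_{k-1})$. Hence $|v_k-v_{k-1}|\le Ck^{-1/2}R^{-3/2}y_k^{1/2}$, and summation gives

$$|y_k-a_N|\le Ck^{1/2}R^{-3/2}\max_{j\le k}y_j^{1/2}.$$

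With Step 2, this first gives $\max_{j\le R}y_j\le CR^{-2}$, and then (7). For $k>R$, use $W_k\le k$. ∎

## 5 Edge states

Let $\mathcal F$ be the space of polynomials in $x_1,x_2,\dots$, where $x_n$ has degree $n$. Its scalar product is fixed by $\|1\|=1$ and $x_n^*=\frac n3\,\partial/\partial x_n$. The modes $\psi_r$ of the electron vertex operator [9,11] are defined by

$$\sum_ru^r\psi_rS=\exp\Big(-3\sum_n\frac{x_n}{nu^n}\Big)\,S(x_1+u,\,x_2+u^2,\dots).$$

The mode $\psi_r$ lowers the degree by $r$. On the polynomials of degree $l$, the operator

$$\mathcal W_k=\sum_{r>-k}\psi_r^*\psi_r$$

is therefore a finite sum. It is a $p(l)\times p(l)$ matrix, with eigenvalues $\mu_1(k,l)\le\dots\le\mu_{p(l)}(k,l)$.

**Theorem 1.** *Put $\varepsilon_N=E_1(N,1,0)$. Then $c/N\le\varepsilon_N\le C/N$. For every fixed $k\in\mathbb Z$ and $l\ge0$,*

$$\lim_{N\to\infty}\frac{E_i(N,k,l)}{\varepsilon_N}=\mu_i(k,l),\qquad i=1,\dots,p(l).$$

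*All other levels of the block, and all levels with $l<0$, are at least $\gamma$.*

The last sentence follows from (1) and the min–max principle. For the rest, we replace the wall by a step of finite height,

$$H_\lambda=H+\lambda N_{\rm out},$$

solve this problem for every $\lambda>0$, and let $\lambda\to\infty$ at the end. In this section constants may depend on $\lambda$, $k$, the chosen polynomials and orbital offsets, and a bound on the time $t$.

### 5.1 Zero modes as bosons

For $S\in\mathcal F$, put $JS=S(p_1/R,p_2/R^2,\dots)\Psi_N$. Define $J'S$ in the same way for $N-1$ electrons, with the same $R$.

By (II) and the tail bound on $\rho$, the $p_n/R^n$ converge, with all joint moments, to independent centred complex Gaussians of variance $n/3$. Thus $J$ and $J'$ become isometric in each fixed degree. Extracting the coefficient of $z^{D+r}$ in one variable gives the exact relation

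$$c_{D+r}\,JS=\pm\Big[a_N\frac{(D+r)!}{D!\,R^{2r}}\Big]^{1/2}J'\psi_rS .\tag{11}$$

The sign does not depend on $r$ or $S$, and the factor multiplying $a_N$ tends to one.

Apply this with one electron fewer. For $\Phi=J'S$, only boundedly many of the vectors $c_m\Phi$ with $m>h$ are nonzero, and

$$\|c_m\Phi\|=O(1/R)\qquad(m>h).\tag{12}$$

Fix $n$, and let $b=\hat F$ with $F=(\bar z/R)^n\theta(z/4R)$. This operator lowers $M$ by $n$. We have

$$b^\dagger J'S=J'x_nS+o(1),\qquad bJ'S=J'x_n^*S+o(1).\tag{13}$$

The first relation holds because the cutoff lies far outside the occupied orbitals. For the second, (5) gives $\|(1-P)bJ'S\|=O(1/R)$, and the first relation determines $PbJ'S$.

### 5.2 One electron beyond the wall

Consider $\zeta(t)=e^{-itH_\lambda}c_m^\dagger\Phi$, with $\Phi=J'S$ and $m=D+r>h$ for fixed $r$.

Introduce an index $\alpha$ that runs over the orbitals $m'>h$ and the points $w$. Put $Q_{m'}=\sqrt\lambda\,c_{m'}$ and $Q_w=A_w$. Then $H_\lambda=\sum_\alpha Q_\alpha^\dagger Q_\alpha$, where the sum includes $\int dw$.

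Let $[\cdot,\cdot\}$ be the anticommutator for two odd operators and the commutator otherwise. The matrix $T_{\alpha\beta}=[Q_\alpha,Q_\beta^\dagger\}$ is self-adjoint on $(\ell^2\oplus L^2)\otimes\text{Fock}$. It is bounded uniformly in $N$, by (2) and the resolution of the identity. The vector $X_\alpha=Q_\alpha\zeta$ obeys

$$i\partial_tX=\mathcal LX,\qquad\mathcal L=H_\lambda+T .$$

Its squared norm $\langle\zeta,H_\lambda\zeta\rangle$ is conserved and bounded.

The next lemma says that, once one $Q_\alpha$ has acted, an electron is unlikely to remain in any given orbital next to the wall.

**Lemma 4.** *For fixed $r'>-k$, one has $\|c_{D+r'}X(t)\|=O(R^{-1/4})$.*

*Proof.* The vector $Y_{\alpha\beta}=Q_\alpha Q_\beta\zeta$ satisfies

$$i\partial_tY=(H_\lambda+T^{(1)}+T^{(2)})Y+\Xi,\qquad \Xi_{\alpha\beta}=\int[Q_\alpha,[Q_\beta,A^\dagger_{w''}]\}\,X_{w''}\,dw''.\tag{14}$$

Here $T^{(j)}$ is $T$ acting on the $j$-th index. In $T^{(2)}$ there is a minus sign when the odd operator $Q_\alpha$ passes an odd entry of $T$.

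We now give the orbital index a position too. Embed $\ell^2$ isometrically in $L^2(dw)$ by $e_{m'}\mapsto2^{-1/2}\langle f^0_w,\varphi_{m'}\rangle$. The orbital components of $Q$ become $\sqrt{\lambda/2}\,\mathcal P\,c(f^0_w)$, where $\mathcal P$ keeps the Fourier modes $m'>h$ in $\arg w$. Use the norm

$$\|Y\|_*^2=\iint(1+|w-w'|)^{1/2}\,\|Y_{ww'}\|^2\,dw\,dw',$$

summed over the two types of each index.

The projection $\mathcal P$ is bounded in this norm, uniformly in $h$. Indeed, for fixed $|w|$ and $w'$, the weight is comparable to $(\sigma+\sigma'|\vartheta|)^{1/2}$, where $\vartheta$ is the angle between $w$ and $w'$ and $\sigma,\sigma'\ge0$. Such weights satisfy Muckenhoupt's $A_2$ condition uniformly. The Riesz projection is bounded on $L^2$ with an $A_2$ weight [16]. The bound extends componentwise to vector-valued functions.

Apart from factors $\mathcal P$, the kernels of $T^{(1)}$ and $T^{(2)}$ decay like Gaussians, by (2). The kernel in $\Xi$ is bounded by $Ce^{-c|w-w''|^2-c|w'-w''|^2}$, since both $Q$'s must contract with $A^\dagger_{w''}$. Thus $T^{(1)}$ and $T^{(2)}$ are bounded in $\|\cdot\|_*$, and $\|\Xi\|_*\le C\|X\|$.

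At $t=0$, we have $A_wA_{w'}c_m^\dagger\Phi=0$. Every other component of $Y$ consists of terms containing one of the vectors (12). Their positions are concentrated near $|w|=R$ by (2), so $\|Y(0)\|_*\le CR^{1/4}R^{-1}$.

The group $e^{-itH_\lambda}$ acts only on the Fock factor and preserves $\|\cdot\|_*$. Gronwall's inequality applied to (14) gives $\|Y(t)\|_*\le C$.

Finally, let $m'=D+r'$. By Schwarz's inequality and (2),

$$\lambda\|c_{m'}X\|^2\le C\|Y\|_*^2\,\sup_{w'}\int\frac{|\langle\varphi_{m'},f^0_w\rangle|^2}{(1+|w-w'|)^{1/2}}\,dw\le CR^{-1/2}.\qquad∎$$

**Proposition 5.** *There is a function $G_N(t)$, depending on $\lambda$ but not on $k,r,r',S,S'$, such that for fixed $t$ and $r,r'>-k$,*

$$\mathcal G(S',S):=\langle c^\dagger_{D+r'}J'S',\,e^{-itH_\lambda}c^\dagger_{D+r}J'S\rangle=\delta_{rr'}\,G_N(t)\,\langle S',S\rangle+o(1).$$

*Proof.* **Step 1: an almost conserved operator.** Take $b=\hat F$ as in (13). Let $B$ act as $b$ on the orbital components of $X$, and as $b+F(w)$ on the components $X_w$. We estimate the three parts of $[\mathcal L,B]$.

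First consider $T$. The entries $T_{m'w}$ and $T_{wm'}$ are linear in $c^\dagger(f^s_w)$ and $c(f_w^s)$, respectively. By (6), their commutators with $b$ cancel the terms $F(w)$ up to $O(1/R)$. The entry $T_{ww'}$ is a combination of a constant and terms $c^\dagger(f^{s'}_{w'})c(f^s_w)$, with coefficients that decay like Gaussians. Since $|F(w)-F(w')|\le C|w-w'|/R$, we obtain $\|[T,B]\|=O(1/R)$.

Next consider $H$. We have

$$\langle\chi',[H,b]\chi\rangle=\langle A\chi',[A,b]\chi\rangle-\langle[A,b^\dagger]\chi',A\chi\rangle .$$

The leading terms from Lemma 1 cancel. Because $\|\nabla F\|_\infty$ and $(\int F_*^2)^{1/2}$ are $O(1/R)$, this leaves

$$|\langle\chi',[H,b]\chi\rangle|\le CR^{-1}(\|\chi'\|+\|A\chi'\|)(\|\chi\|+\|A\chi\|).$$

Last, $[N_{\rm out},b]$ is a sum of $n$ terms $c^\dagger_{m'-n}c_{m'}$ with $h<m'\le h+n$ and bounded coefficients. By Lemma 4, $\|[N_{\rm out},b]X\|=O(R^{-1/4})$.

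**Step 2: dependence on $S$ and $S'$.** Let $X'(s)=e^{-i(s-t)\mathcal L}(e_{D+r'}\otimes J'S')$. The expectation of $\mathcal L$ is conserved for both $X'$ and $X$. It is bounded by (12) and by the bound on $Y(0)$, respectively. Since $T$ is bounded, the expectation of $H$ is bounded too. Step 1 now gives

$$\langle X'(t),BX(t)\rangle=\langle X'(0),BX(0)\rangle+o(1).$$

By (13), the left side is $\sqrt\lambda\,\mathcal G(x_nS',S)+o(1)$. For the right side, write out the initial vector:

$$X_w(0)=[A_w,c_m^\dagger]\Phi,\qquad X_{m'}(0)=\sqrt\lambda\,(\delta_{mm'}\Phi-c_m^\dagger c_{m'}\Phi).$$

Commute $b$ to the right, using (6), (12) and (13). This gives $BX(0)=Q\,c_m^\dagger J'x_n^*S+o(1)$. Hence

$$\mathcal G(x_nS',S)=\mathcal G(S',x_n^*S)+o(1).$$

Complex conjugation, with $t\to-t$ and $r\leftrightarrow r'$, gives $\mathcal G(S',x_nS)=\mathcal G(x_n^*S',S)+o(1)$. Induction on the degrees yields

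$$\mathcal G(S',S)=\mathcal G(1,1)\,\langle S',S\rangle+o(1).$$

For $r\ne r'$, angular momentum conservation gives $\mathcal G(1,1)=0$.

**Step 3: dependence on $k$ and $r$.** Write $G^{k,r}$ for $\mathcal G(1,1)$ at $r'=r$. Let $\zeta_m(t)$ be the vector $\zeta(t)$ for $S=1$, and suppose that $m\ge h+2$.

Lemma 4 gives $\|Ac_{h+1}\zeta_m\|\to0$. By (1), $c_{h+1}\zeta_m$ therefore approaches the zero modes of a fixed block. Its overlaps with these tend to zero by Step 2. Thus $c_{h+1}\zeta_m(t)\to0$.

Moving the wall from $h$ to $h+1$ changes $H_\lambda$ by $-\lambda c^\dagger_{h+1}c_{h+1}$. Duhamel's formula gives $G^{k,r}=G^{k-1,r}+o(1)$.

The operator $p_1^\dagger/R$ commutes with $H$ and annihilates $\Psi_{N-1}$. Its commutator with $N_{\rm out}$ is a bounded multiple of $c_h^\dagger c_{h+1}$. Duhamel's formula therefore gives

$$R^{-1}p_1^\dagger\zeta_m(t)=\zeta_{m-1}(t)+o(1).$$

Take the scalar product with $c^\dagger_{m-1}\Psi_{N-1}$. The left side becomes $G^{k,r}+\langle c^\dagger_{m-1}J'x_1,\zeta_m\rangle+o(1)$, and the second term tends to zero by Step 2. Hence $G^{k,r}=G^{k,r-1}+o(1)$.

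These two moves connect any two pairs $(k,r)$ with $r>-k$. We may take $G_N=G^{1,0}$. ∎

### 5.3 Proof of Theorem 1

For $k=1$, one has $\|\Pi\Psi\|^2=1-a_N$. Equation (1) gives a lower bound on $\varepsilon_N$, and (4) with the trial state $\Pi\Psi$ gives an upper bound:

$$\gamma a_N\le\varepsilon_N\le\frac{8a_N}{1-a_N}.\tag{15}$$

By Proposition 3, $\varepsilon_N$ is of order $1/N$.

Let $E_i^\lambda$ be the eigenvalues of $H_\lambda$ in the block $l$ of the infinite plane. Let $\Phi=JS$, with $S$ of degree $l$, and put $\eta=N_{\rm out}\Phi$. By (11),

$$\eta=\pm\sqrt{a_N}\Big[\sum_{r>-k}c^\dagger_{D+r}J'\psi_rS+o(1)\Big],\qquad\langle\Phi,H_\lambda\Phi\rangle=\lambda a_N[\langle S,\mathcal W_kS\rangle+o(1)].$$

Thus $p(l)$ eigenvalues are $O(a_N)$, and the others are at least $\gamma$ by (1). Let $P_\lambda$ project on the former. Then $\|(1-P_\lambda)\Phi\|^2=O(a_N)$, so $P_\lambda J$ maps the polynomials of degree $l$ almost isometrically onto the range of $P_\lambda$.

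Since $H_\lambda\Phi=\lambda\eta$, we have the exact identity

$$\langle P_\lambda\Phi,H_\lambda P_\lambda\Phi\rangle=\langle\Phi,H_\lambda\Phi\rangle-\lambda^2\langle\eta,g(H_\lambda)\eta\rangle .$$

Insert the Fourier representation of $g$ and apply Proposition 5 with dominated convergence. The right side becomes $a_N[\kappa^\lambda_N\langle S,\mathcal W_kS\rangle+o(1)]$, where

$$\kappa_N^\lambda=\lambda-\lambda^2\int\tilde g(t)G_N(t)\,dt .$$

This constant is bounded and does not depend on $k$, $l$ or $S$. The case $k=1$, $l=0$, where $\mathcal W_1=1$, shows that $\kappa^\lambda_N\ge-o(1)$. Therefore

$$E_i^\lambda=a_N[\kappa_N^\lambda\,\mu_i(k,l)+o(1)],\qquad i\le p(l).\tag{16}$$

It remains to compare the step with the wall. For any $\chi$, (4) and Schwarz's inequality give

$$\|A\Pi\chi\|^2\le(1+8/\lambda)\langle\chi,H_\lambda\chi\rangle,\qquad\|(1-\Pi)\chi\|^2\le\lambda^{-1}\langle\chi,H_\lambda\chi\rangle .$$

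Also, $H_\lambda$ and $H$ have the same quadratic form on the range of $\Pi$. By the min–max principle,

$$E_i^\lambda\le E_i\le\frac{1+8/\lambda}{1-E_i^\lambda/\lambda}\,E_i^\lambda .\tag{17}$$

For $k=1$ and $l=0$, equations (15)–(17) show that $\kappa_N^\lambda$ stays away from zero. Dividing (17) by this special case, we find that all limit points of $E_i/\varepsilon_N$ lie between $\mu_i/(1+8/\lambda)$ and $\mu_i(1+8/\lambda)$. Let $\lambda\to\infty$. ∎

### 5.4 The limiting levels

The adjoint of multiplication by $\exp(-3\sum_n x_nu^{-n}/n)$ is the shift $x_n\to x_n-\bar u^{-n}$. Interchanging these two operators produces the factor $(1-s)^{-3}$, where $s=|u|^{-2}<1$. Hence, for homogeneous $S$,

$$\sum_rs^{-r}\|\psi_rS\|^2=(1-s)^{-3}\,\big\|S(x_n+s^{-n/2}-s^{n/2})\big\|^2 .$$

The number $\langle S,\mathcal W_kS\rangle$ is the coefficient of $s^{k-1}$ in the right side divided by $1-s$.

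Evaluate this for $S=1$, $S=x_1$ and $S=\alpha x_1^2+\beta x_2$, using $\|x_1\|^2=\frac13$, $\|x_1^2\|^2=\frac29$ and $\|x_2\|^2=\frac23$. For $k\ge0$ one finds

$$\mu_1(k,0)=\Gamma_k,\qquad\mu_1(k,1)=\Gamma_k+3(k+1),\qquad\mu_{1,2}(k,2)=\Gamma_k+6(k+1)\mp3\sqrt3 .$$

For $k=-1$ and $l=2$, the quadratic form is $|\alpha+\beta|^2$.

**Table 1.** Limits of $E_i/\varepsilon_N$.

| Flux | $l=0$ | $l=1$ | $l=2$ |
|---|---|---|---|
| one quantum more ($k=-1$) | 0 | 0 | $0,\ 6$ |
| stable state ($k=0$) | 0 | 3 | $6\mp3\sqrt3$ |
| one quantum less ($k=1$) | 1 | 7 | $13\mp3\sqrt3$ |
| two quanta less ($k=2$) | 4 | 13 | $22\mp3\sqrt3$ |

The spectrum differs from that of the steep weak potential in [12]. Here all orbitals beyond the wall enter with equal weight, whereas there only the outermost one contributes.

## 6 Quasiholes

Let $k\le0$. By (11), for large $N$ one has $\mathcal W_kS=0$ exactly when $JS$ lies in the range of $\Pi$. The vanishing $\mu_i$ therefore count the exact zero-energy states of the disk. These correspond to the partitions of $l$ with no part larger than $|k|$, in agreement with the bosonic counting in [4].

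By Theorem 1, every other level below the bulk gap in a fixed block is of exact order $1/N$. The block $l=|k|+1$ always contains such a level.

Consequently, for any fixed number of quasiholes, the gap above the zero-energy states is at most $C/N$. Table 1 bounds it by $(6-3\sqrt3+o(1))\,\varepsilon_N$ for the stable state, and by $(6+o(1))\,\varepsilon_N$ for one quasihole. The degeneracy required by the hierarchical theory is exact on the disk, but the gap that it requires closes.

## 7 Quasielectrons

We now remove flux and allow $k$ to grow with $N$. Let $E_0(N,k)$ be the ground state energy of the disk, taken over all blocks.

**Theorem 2.** *There are constants $c_0,c,C>0$ such that, for large $N$:*

1. *$E_0(N,k)\le Ck^3/N$ for $1\le k\le N$.*
2. *$ck^3/N\le E_1(N,k,0)\le Ck^3/N$ for $1\le k\le c_0N^{1/3}$.*
3. *For $1\le k\le c_0N^{1/3}$, every ground state has $M\ge M_N$ and lies within $C(k^3/N)^{1/2}$ of a zero mode of the infinite plane.*

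*Proof.* (1) Let $e(n)$ be the lowest energy of $n$ electrons in the orbitals $0,\dots,h$. Let $\chi$ be a normalized ground state. The anticommutation relations give $\sum_{m\le h}\|c_m^\dagger\chi\|^2=h+1-n$ and

$$\sum_{m\le h}\|Ac_m^\dagger\chi\|^2=(h-n-1)\,e(n)+\sum_{m\le h}\|[A,c_m^\dagger]\chi\|^2 .$$

The last sum is at most $\sum_s\int\|c(f^s_w)\chi\|^2dw=4n$. For $n<N$ and $k\le N$ we have $h+1-n\ge n$, and so $e(n+1)\le e(n)+4$.

Decompose $\Psi=\sum_\sigma c^\dagger_\sigma\Psi_\sigma$ according to the set $\sigma$ of occupied outer orbitals. Here $\Psi_\sigma$ has $N-|\sigma|$ electrons, all inside the wall. Since $A^{\rm in}\Psi=-A^{\rm out}\Psi$, (4) gives

$$8W_k\ge\|A^{\rm in}\Psi\|^2=\sum_\sigma\|A\Psi_\sigma\|^2\ge\sum_\sigma(e(N)-4|\sigma|)\|\Psi_\sigma\|^2=e(N)-4W_k .$$

Hence $E_0\le12W_k$, and Proposition 3 applies.

(2) The trial state $\Pi\Psi$ gives $E_1\le8W_k/(1-W_k)$ when $W_k<1$. Conversely, (1) gives $E_1\ge\gamma\|(1-\Pi)\Psi\|^2$. By (1) and (3), the variance of $N_{\rm out}$ in $\Psi$ is at most $8W_k/\gamma$. Schwarz's inequality then yields

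$$\|(1-\Pi)\Psi\|^2\ge\frac{W_k^2}{\langle N_{\rm out}^2\rangle}\ge\frac{W_k}{W_k+8/\gamma}.$$

For small $c_0$, both bounds in the statement follow from (7).

(3) Decrease $c_0$ until $E_0<\gamma$. All levels with $M<M_N$ are at least $\gamma$, so they are excluded. A normalized ground state $\chi$ satisfies $\|(1-P)\chi\|^2\le E_0/\gamma$ by (1). ∎

Kasner and Apel identified the quasielectron with the lowest levels at $M_N-N\le M\le M_N-1$. They excluded the component $M=M_N$ because of its low energy. Theorems 1 and 2 show that this distinction becomes sharp as $N$ grows. The retained levels stay above $\gamma$, whereas the excluded level is $\varepsilon_N$ and tends to zero. By (1), its eigenvector differs from Laughlin's state by $O(N^{-1/2})$.

The definition of the quasielectron energy as a difference of ground state energies at neighbouring fluxes therefore gives zero on the disk. More generally, the ground state energy per removed flux quantum tends to zero whenever $k=o(\sqrt N)$.

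## 8 Summary

For the SRM on a disk, we have obtained the asymptotic spectrum below the bulk gap at every fixed flux offset and in every fixed angular momentum block. All these levels share one scale, of exact order $1/N$. Their ratios are ratios of eigenvalues of $\mathcal W_k$ and contain no adjustable parameter.

The gap above the stable state and above the quasiholes closes, although the same interaction is gapped on the sphere. When flux is removed, the edge yields first. The cost in Laughlin's block is of order $k^3/N$ until it becomes comparable to the bulk gap. Quasielectrons must therefore be selected by their angular momentum.

Two questions remain open. We have not shown that $N\varepsilon_N$ converges. Our lower bounds are also not uniform in $l$. Thus, over all blocks together, the $1/N$ law is proved only as an upper bound, and the ground state for $k=1$ is located only in $M\ge M_N$. The data of [4] place it at $M=M_N$.

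## References

[1] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).

[2] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[3] S. A. Trugman and S. Kivelson, Phys. Rev. B **31**, 5280 (1985).

[4] M. Kasner and W. Apel, *Electrons in a strong magnetic field on a disk*, arXiv:cond-mat/9405076.

[5] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (September 2026), github.com/openai/math.

[6] M. G. Scheer and E. Khalaf, *A hierarchy of exact lower bounds on the Laughlin spectral gap*, arXiv:2610.18854.

[7] Q. Gao, *Improving the lower bound on the Laughlin gap: An SDP search*, arXiv:2610.12700.

[8] S. Warzel and A. Young, *A bulk spectral gap in the presence of edge states for a truncated pseudopotential*, Ann. Henri Poincaré **24**, 133 (2023).

[9] X.-G. Wen, Int. J. Mod. Phys. B **6**, 1711 (1992).

[10] S. Mitra and A. H. MacDonald, *Angular momentum distribution function of the Laughlin droplet*, arXiv:cond-mat/9303030.

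[11] J. Dubail, N. Read and E. H. Rezayi, Phys. Rev. B **86**, 245310 (2012).

[12] R. Fern and S. H. Simon, *Quantum Hall edges with hard confinement: Exact solution beyond Luttinger liquid*, arXiv:1606.07441.

[13] E. Macaluso and I. Carusotto, *Hard-wall confinement of a fractional quantum Hall liquid*, arXiv:1706.00353.

[14] T. Leblé and S. Serfaty, *Fluctuations of two dimensional Coulomb gases*, Geom. Funct. Anal. **28**, 443 (2018), arXiv:1609.08088.

[15] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).

[16] R. Hunt, B. Muckenhoupt and R. Wheeden, Trans. Amer. Math. Soc. **176**, 227 (1973).
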